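\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\none}[1]{\|\widehat{#1}\|_{\ell^1}}
\newcommand{\ninf}[1]{\|\widehat{#1}\|_{\ell^\infty}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sch\"affer's inequality for a prescribed spectrum]{Fourier coefficients of Blaschke products and Sch\"affer's inequality for a prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier coefficients, finite Blaschke products, Wiener algebra, stationary phase, norms of inverse matrices.}
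\subjclass[2020]{30J10, 42A16, 41A60, 15A60.}

\begin{abstract}
Let $\Phi(\sigma)$ be the largest value of $|\det T|\cdot\|T^{-1}\|$ over contractions $T$ with spectrum $\sigma$ on a finite-dimensional normed space. We prove a formula of Szeg\H o type which expresses $\Phi(\sigma)$ through the argument of the Blaschke product with zeros $\sigma$. It determines $\Phi$ up to logarithmic factors for all spectra in a compact part of the unit disk. For all real spectra we find $\Phi$ up to absolute constants. For spectra with a limiting distribution we bound the leading term from both sides by entropies, and we identify it exactly under a generic condition. In particular, every spectrum repeated $n$ times gives the maximal order $\sqrt n$, whereas rotation invariant random spectra in a smaller disk give $n^{1/4}$. We also answer a question of Borichev, Fouchet and Zarouf: the least degree of a Blaschke product $B$ with $\ninf{B^n}\asymp n^{-1/N}$ is $\lfloor N/2\rfloor$.
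\end{abstract}
\maketitle

\section{Introduction}

By a \emph{spectrum} we mean a finite family $\sigma=(\lambda_1,\dots,\lambda_n)$ of nonzero points of the open unit disk $\D$, repetitions being allowed. We attach to it a Blaschke product $B=B_\sigma$ and a continuous argument $\psi=\psi_\sigma$:
\[
B(z)=\prod_{j=1}^n\frac{z-\lambda_j}{1-\bar\lambda_jz},\qquad B(e^{\ii\theta})=e^{\ii\psi(\theta)}.
\]
Our subject is the quantity
\[
\Phi(\sigma)=\sup\,|\det T|\cdot\|T^{-1}\|,
\]
the supremum being taken over all norms on $\C^n$ and all matrices $T$ with $\|T\|\le1$ whose eigenvalues, counted with multiplicity, form $\sigma$. We write $\sigma^{[n]}$ for $\sigma$ repeated $n$ times, and $f\asymp g$ when $f/g$ stays between two positive constants.

Sch\"affer \cite{Sch} proved that $\Phi(\sigma)\le\sqrt{en}$ and conjectured that $\Phi$ is bounded. Gluskin, Meyer and Pajor \cite{GMP} disproved the conjecture. Their lower bound was improved by Bourgain (in an appendix to \cite{GMP}) and by Queff\'elec \cite{Que}, who reached the order $\sqrt n$. Recently Houache, Szehr and Zarouf \cite{HSZ} showed that $\sup_\sigma\Phi(\sigma)\sim\sqrt{en}$.

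The worst case is thus understood, but much less is known about $\Phi(\sigma)$ for a \emph{given} spectrum. The problem of naming spectra for which $\Phi$ grows was raised in \cite{GMP}. Szehr and Zarouf \cite{SZ} obtained the order $\sqrt n$ for a single repeated point. Borichev, Fouchet and Zarouf \cite{BFZ} proved that for every $\sigma$
\begin{equation}\label{eq:BFZ}
\ninf{B^n}\asymp n^{-1/N},
\end{equation}
where $N-2$ is the largest multiplicity of a zero of $\psi''$. They deduced that $\Phi(\sigma^{[n]})\ge cn^{1/N}$.

In this paper we describe how $\Phi$ depends on the spectrum. It turns out to be governed by the geometric mean of $\psi''$, and not by the worst zero of this function:
\begin{equation}\label{eq:heur}
\Phi(\sigma)\approx\exp\Bigl(\frac1{4\pi}\int_0^{2\pi}\log\bigl(1+|\psi''(\theta)|\bigr)\,d\theta\Bigr).
\end{equation}
Theorem~\ref{thm:szego} gives \eqref{eq:heur} with an explicit error for every spectrum. Theorem~\ref{thm:real} gives a closed formula for real spectra, and Theorem~\ref{thm:limit} deals with the leading constant. Among the consequences are the following.
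\begin{itemize}
\item $\Phi(\sigma^{[n]})\asymp\sqrt n$ for every $\sigma$. For almost every $\sigma$ the ratio $\Phi(\sigma^{[n]})/\sqrt n$ converges, and we identify its limit.
\item Spectra of size $n$ in a fixed compact subset of $\D$ attain Sch\"affer's order $\sqrt n$ if and only if one of their power sums is of order $n$.
\item For $n$ independent points with a common distribution on such a set, $\Phi$ is of order either $n^{1/2}$ or $n^{1/4}$.
\end{itemize}
Finally, Theorem~\ref{thm:degree} answers the first open question of \cite{BFZ}, which asks for the least degree of a Blaschke product satisfying \eqref{eq:BFZ} with a given $N$.

We build on several earlier ideas. The reduction to the Wiener algebra comes from \cite{GMP}, see also \cite{Nik}. Lower bounds by duality, in which a polynomial factor suppresses the largest Fourier coefficients of $B$, were introduced in \cite{SZ}. In \cite{HSZ} this factor is optimized together with the distribution of the spectrum. Equidistribution of the phases of Fourier coefficients goes back, in this context, to Girard \cite{Gir}, and Step~5 in Section~\ref{sec:limit} is a finite-dimensional case of Lozanovskii's factorization \cite{Loz}. We add two ingredients. The first is that an outer function and its reciprocal give matching upper and lower bounds. The second, needed for the exact constant, is to correct both test functions by higher harmonics of the stationary phases. Generically each harmonic is admissible for exactly one of the two bounds, and this makes the bounds meet.

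\subsection*{Outline of the paper}
The four theorems are stated in Section~2. Section~3 recalls the link between $\Phi$ and the Wiener algebra and derives the consequences listed above. Sections 4 to 7 contain the proofs of the theorems, in the order in which they are stated.

\section{Notation and statement of our results}

For a function $F$ on the circle $\T$ with $\log|F|\in L^1$ we put
\[
\cG(F)=\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\log|F|\,d\theta\Bigr).
\]
The derivative of $\psi$ is a sum of Poisson kernels. In terms of the power sums $s_k=s_k(\sigma)=\sum_j\lambda_j^k$,
\begin{equation}\label{eq:psi}
\psi'(\theta)=\sum_{j=1}^n\frac{1-|\lambda_j|^2}{|e^{\ii\theta}-\lambda_j|^2}
=n+\sum_{k\ge1}\bigl(\bar s_ke^{\ii k\theta}+s_ke^{-\ii k\theta}\bigr).
\end{equation}
The $s_k$ cannot all vanish, so $\psi'$ is never constant.

\begin{thm}\label{thm:szego}
Let $\sigma$ be a spectrum of size $n$, and let $V$ be the total variation of $\log(1+|\psi''|)$ over a period. There is an absolute constant $C$ such that
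\begin{equation}\label{eq:szego}
\frac1{C(1+V)^2}\le\frac{\Phi(\sigma)}{\sqrt{\cG(1+|\psi''|)}}\le C(1+V)^2 .
\end{equation}
If $\max_j|\lambda_j|\le r<1$, then $V\le\dfrac C{1-r}\log^2\dfrac{2n}{1-r}$.
\end{thm}

Thus \eqref{eq:heur} holds up to a factor $n^{o(1)}$ for all spectra at distance at least $n^{-o(1)}$ from $\T$. For real spectra there is no loss and no restriction.

\begin{thm}\label{thm:real}
If all the $\lambda_j$ are real, then, with absolute constants,
\[
\Phi(\sigma)^2\asymp1+\Bigl|\sum_j\lambda_j(1-\lambda_j^2)\Bigr|+\sum_j\lambda_j^2(1-\lambda_j^2).
\]
\end{thm}

The leading constant requires more notation. Let $p$ be a real, nonconstant, real analytic, $2\pi$-periodic function. Let $X$ be its range with the critical values removed; this is a finite union of open intervals. On each of them the solutions modulo $2\pi$ of $p(\theta)=x$ are given by analytic functions $\theta_1(x),\dots,\theta_J(x)$, where $J$ depends on the interval. Put
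\[
\rho_j(x)=\frac1{2\pi|p'(\theta_j(x))|},\qquad\rho=\sum_j\rho_j,\qquad w_j=\frac{\rho_j}\rho .
\]
Then
\begin{equation}\label{eq:coarea}
\frac1{2\pi}\int_0^{2\pi}F\,d\theta=\int_X\sum_j\rho_jF(\theta_j)\,dx,\qquad F\in L^1(\T),
\end{equation}
so $\rho$ is the probability density of $p(\theta)$ when $\theta$ is uniformly distributed. The entropy of $p(\theta)$ and the conditional entropy of $\theta$ given $p(\theta)$ are
\[
H=-\int_X\rho\log\rho\,dx,\qquad H_c=-\int_X\sum_j\rho_j\log w_j\,dx .
\]
Both are finite, because
\begin{equation}\label{eq:HH}
0\le H_c\le\log\max J,\qquad H+H_c=\log\bigl(2\pi\cG(p')\bigr).
\end{equation}

For $\alpha\in\Z^J$ and $\omega\in\T^J$ write $\alpha\cdot\theta(x)=\sum_j\alpha_j\theta_j(x)$ and $\omega^\alpha=\prod_j\omega_j^{\alpha_j}$. We call $p$ \emph{non-resonant} if, on every component of $X$, we have $e^{\ii\alpha\cdot\theta(x)}\not\equiv1$ for all $\alpha\ne0$ with $\sum_j\alpha_j=0$. Define
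\[
\cA^\pm(x)=\Bigl\{\alpha\in\Z^J:\ \sum_j\alpha_j=1,\quad\pm\bigl(p(\alpha\cdot\theta(x))-x\bigr)>0\Bigr\},
\]
and, for $a\in\C^J$,
\begin{equation}\label{eq:norm}
\|a\|_x=\inf\Bigl\|\sum_ja_j\omega_j+\sum_{\alpha\in\cA^-(x)}c_\alpha\omega^\alpha\Bigr\|_{L^1(\T^J)} .
\end{equation}
Here the Haar measure is normalized and the infimum is over finite sums. Finally, let
\[
\gamma(x)=\min\Bigl\{\|a\|_x:\ a_j>0,\ \prod_ja_j^{w_j}=1\Bigr\}.
\]

\begin{thm}\label{thm:limit}
Let $\sigma_n$ be spectra of arbitrary sizes. Suppose that $\psi_{\sigma_n}'=d_n+t_np_n$, where $d_n\in\Z$, $t_n\to\infty$, and $p_n$ converges to a nonconstant function $p$ uniformly in a strip around $\R$. Then
\begin{equation}\label{eq:entropy}
e^{(H-H_c)/2}\le\liminf_{n\to\infty}\frac{\Phi(\sigma_n)}{\sqrt{t_n}}\le\limsup_{n\to\infty}\frac{\Phi(\sigma_n)}{\sqrt{t_n}}\le e^{H/2}.
\end{equation}
If $p$ is non-resonant, then
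\begin{equation}\label{eq:exact}
\lim_{n\to\infty}\frac{\Phi(\sigma_n)}{\sqrt{t_n}}=\exp\Bigl(\frac{H-H_c}2+\int_X\rho\log\gamma\,dx\Bigr).
\end{equation}
\end{thm}

This gives an interpretation of Sch\"affer's constant. If $\sigma_n$ has size $n$, $d_n=0$ and $t_n=n$, then $p$ is positive with mean $1$. Among such distributions the exponential law has the largest entropy, namely $H=1$, and then $e^{H/2}=\sqrt e$.

\begin{thm}\label{thm:degree}
For every $N\ge3$, the least degree of a Blaschke product $B$ with $\ninf{B^n}\asymp n^{-1/N}$ is $\lfloor N/2\rfloor$.
\end{thm}

The examples in \cite{BFZ} have degree $N$ in general, and degrees $1,2,4$ for $N=3,5,7$.

\begin{rem}
Two problems are left open. For general nonreal spectra at distance about $1/n$ from $\T$, such as those of \cite{GMP,Que}, the factor $(1+V)^2$ in \eqref{eq:szego} is too large to be useful, and we have no substitute for \eqref{eq:heur}. For resonant $p$ we obtain only the bounds \eqref{eq:entropy}.
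\end{rem}

\section{Application to operator theory}

\subsection{Background}
Let $W$ be the algebra of analytic functions $f$ in $\D$ with $\none f<\infty$. By \cite{GMP} (see also \cite[Sections 3 and 6]{BFZ}),
\[
\Phi(\sigma)=\inf\Bigl\{\sum_{k\ge1}|\widehat f(k)|:\ f\in BW,\ f(0)=B(0)\Bigr\}.
\]
Multiplication by $z$ on $W/BW$ is an extremal operator, so all our estimates are realized by explicit matrices. Put
\[
\Lambda(\sigma)=\inf\bigl\{\none{Bg}:\ g\in W,\ g(0)=1\bigr\}=\Phi(\sigma)+|B(0)|.
\]
Let $\langle\cdot,\cdot\rangle$ be the normalized scalar product of $L^2(\T)$. For $g,q\in W$ we have $\langle Bg,B\bar q\rangle=g(0)q(0)$. Hence, whenever $g(0)q(0)\neq0$,
\begin{equation}\label{eq:dual}
\frac{|q(0)|}{\ninf{B\bar q}}\le\Lambda(\sigma)\le\frac{\none{Bg}}{|g(0)|}.
\end{equation}
If $f=Bg$ and $g(0)=1$, then $\sum_{k\ge1}\widehat f(k)\overline{\widehat B(k)}=1-|B(0)|^2$. F.~Wiener's inequality $|\widehat B(k)|\le1-|B(0)|^2$, $k\ge1$, therefore gives
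\[
1\le\Phi(\sigma)\le\Lambda(\sigma)\le\Phi(\sigma)+1 .
\]
So it suffices to prove Theorems \ref{thm:szego}--\ref{thm:limit} with $\Lambda$ in place of $\Phi$.

We shall often use Carlson's inequality for $F\in C^1(\T)$:
\begin{equation}\label{eq:carlson}
\none F\le C\bigl(\|F\|_2+\|F\|_2^{1/2}\|F'\|_2^{1/2}\bigr).
\end{equation}

\subsection{The spectra for which Sch\"affer's bound is attained}

\begin{cor}\label{cor:fixed}
Let $\sigma=(\lambda_1,\dots,\lambda_m)$ be a spectrum.
\begin{enumerate}
\item[(i)] $\Phi(\sigma^{[n]})\asymp\sqrt n$.
\item[(ii)] Suppose that $\lambda_1,\bar\lambda_1,\dots,\lambda_m,\bar\lambda_m$ are multiplicatively independent, as is the case for almost every $\sigma\in\D^m$. Then $\Phi(\sigma^{[n]})/\sqrt n$ tends to the limit \eqref{eq:exact} with $p=\psi_\sigma'$.
\item[(iii)] If $\sigma\in(0,1)^m$, then $\Phi(\sigma^{[n]})\sim\kappa\sqrt{n\,\cG(\psi_\sigma'')}$, with a universal constant $\kappa\in[\sqrt{\pi/2},\sqrt{8/\pi}]$. In particular, for a point $\lambda\in\D\setminus\{0\}$ repeated $n$ times,
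\[
\Phi(\lambda,\dots,\lambda)\sim\kappa\sqrt{n|\lambda|(1-|\lambda|^2)} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:limit} applies with $d_n=0$, $t_n=n$ and $p_n=p=\psi_\sigma'$. This gives (i).

(ii) We have $p(\theta)=R(e^{\ii\theta})$, where $R$ is a rational function with $R(0)=R(\infty)=0$ whose poles are the $2m$ simple poles $\lambda_j$, $1/\bar\lambda_j$. The functions $z_j(x)=e^{\ii\theta_j(x)}$ are distinct branches of $R^{-1}$. Suppose that $\prod_jz_j^{\alpha_j}\equiv1$. Continue this identity to $x=\infty$ along a path avoiding $0$ and the critical values of $R$. The branches tend to distinct poles, and independence forces $\alpha=0$. So $p$ is non-resonant.

(iii) Now $p$ is even and $p'<0$ on $(0,\pi)$. Thus $J=2$, $\theta_1=-\theta_2=\theta\in(0,\pi)$, $w_1=w_2=1/2$, and $p$ is non-resonant. The norm \eqref{eq:norm} is symmetric in $a_1,a_2$, so $\gamma=\|(1,1)\|_x$ by convexity. Setting $\omega_1/\omega_2=e^{2\ii y}$ we find that $\gamma$ equals
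\[
\gamma_0(\theta)=\inf\frac1{2\pi}\int_0^{2\pi}\Bigl|2\cos y+\sum_{l\text{ odd},\ \cos l\theta<\cos\theta}c_le^{\ii ly}\Bigr|\,dy .
\]
This number lies in $[1,4/\pi]$ and does not depend on $\sigma$. Since $H_c=\log2$, formulas \eqref{eq:HH} and \eqref{eq:exact} give the claim with
\[
\kappa=\sqrt{\frac\pi2}\,\exp\Bigl(\frac1\pi\int_0^\pi\log\gamma_0(\theta)\,d\theta\Bigr).
\]
For a single point $\lambda\in(0,1)$ we have $\cG(\psi'')=\lambda(1-\lambda^2)$. Finally, $\Phi$ is invariant under rotations.
\end{proof}

\begin{cor}\label{cor:iff}
Let $r<1$, and let $\sigma_n$ be a spectrum of size $n$ in $\{|z|\le r\}$. Then $\Phi(\sigma_n)\asymp\sqrt n$ if and only if $\sup_k|s_k(\sigma_n)|\asymp n$.
\end{cor}

\begin{proof}
Since $|s_k|\le nr^k$, every subsequence has a further subsequence along which $(\psi'_{\sigma_n}-n)/n$ converges uniformly in a strip. If $\sup_k|s_k|\asymp n$, the limit is nonconstant and \eqref{eq:entropy} applies. Otherwise $\|\psi_{\sigma_n}'-n\|_\infty=o(n)$ along some subsequence. Then \eqref{eq:carlson}, applied to $z^{-n}B$, gives $\Phi(\sigma_n)=o(\sqrt n)$ along it.
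\end{proof}

\begin{cor}\label{cor:random}
Let $\lambda_1,\lambda_2,\dots$ be independent and identically distributed in $\{0<|z|\le r\}$, where $r<1$, and let $\sigma_n=(\lambda_1,\dots,\lambda_n)$.
\begin{enumerate}
\item[(i)] If $\mathbb E\lambda_1^k\ne0$ for some $k\ge1$, then almost surely $\Phi(\sigma_n)\asymp\sqrt n$.
\item[(ii)] Otherwise, for every $\eps>0$ there is $C$ such that, for all large $n$,
\[
\mathbb P\bigl(C^{-1}n^{1/4}\le\Phi(\sigma_n)\le Cn^{1/4}\bigr)\ge1-\eps .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Corollary~\ref{cor:iff} and the law of large numbers. In case (ii) we have $\mathbb E|s_k|^2\le nr^{2k}$. Fix $r_1\in(r,1)$. By Markov's inequality and the central limit theorem, there is $M$ such that, for large $n$, the inequalities
\[
\sum_{k\ge1}r_1^{-k}|s_k|\le M\sqrt n,\qquad|s_1|\ge\sqrt n/M
\]
hold with probability at least $1-\eps$. Every sequence of spectra of sizes $n\to\infty$ obeying them has a subsequence to which Theorem~\ref{thm:limit} applies, with $d_n=n$ and $t_n=\sqrt n$. Hence $\Phi/n^{1/4}$ is uniformly bounded above and below on such spectra.
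\end{proof}

\section{Proof of Theorem \ref{thm:szego}}

We need van der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{St}.

\begin{lem}\label{lem:vdc}
Let $F\in C^2(I)$ be real, with $|F''|\ge\mu>0$ on the interval $I$, and let $a\in C^1(I)$. Then
\[
\Bigl|\int_Ie^{\ii F}a\,d\theta\Bigr|\le\frac8{\sqrt\mu}\Bigl(\sup_I|a|+\int_I|a'|\,d\theta\Bigr).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
Put $\ell=\log(1+|\psi''|)$ and $\delta=1/(1+V)$. Let $\ell_+(\theta)$ and $\ell_-(\theta)$ be the maximum and the minimum of $\ell$ on $[\theta-2\delta,\theta+2\delta]$. Their difference is at most the variation of $\ell$ on this interval. So the mean of $\ell_+-\ell_-$ is at most $4\delta V/(2\pi)\le1$.

Let $v_\pm$ be the convolution of $\ell_\pm$ with a standard mollifier supported in $[-\delta,\delta]$. Then
\begin{equation}\label{eq:sandwich}
v_-(\theta)\le\ell(\theta')\le v_+(\theta)\qquad\text{if }|\theta-\theta'|\le\delta .
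\end{equation}
The oscillation of $\ell_\pm$ is at most $V$, so $\|v_\pm'\|_\infty\le C\delta^{-2}$. Consider the smooth outer functions
\[
g=\exp\bigl(-\tfrac12(v_++\ii\tilde v_+)\bigr),\qquad q=\exp\bigl(\tfrac12(v_-+\ii\tilde v_-)\bigr),
\]
where $\tilde v$ is the conjugate function of $v$. We have
\[
|q(0)|\asymp|g(0)|^{-1}\asymp\sqrt{\cG(1+|\psi''|)},\qquad\|g'/g\|_2+\|q'/q\|_2\le C\delta^{-2}.
\]
In view of \eqref{eq:dual}, estimate \eqref{eq:szego} will follow once we show that $\ninf{B\bar q}$ and $\none{Bg}$ are $\cO(\delta^{-2})$.

Cut the circle into $\cO(1/\delta)$ arcs $I$ of length at most $\delta$, and let $\mu=\min_I(1+|\psi''|)$. By \eqref{eq:sandwich}, $|q|\le\sqrt\mu$ on $I$. If $\mu\ge2$, then $|\psi''|\ge\mu/2$ on $I$, and Lemma~\ref{lem:vdc} gives, for every $k$,
\[
\Bigl|\int_Ie^{\ii(\psi-k\theta)}\bar q\,d\theta\Bigr|\le C\Bigl(1+\int_I|q'/q|\,d\theta\Bigr).
\]
For $\mu<2$ this bound is trivial. Summing over $I$ we get $\ninf{B\bar q}\le C\delta^{-2}$.

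Next take a smooth partition of unity made of $\cO(1/\delta)$ functions $\chi$, each supported in an arc $I$ of length at most $\delta$ and satisfying $|\chi'|\le C/\delta$. Let $M=\max_I(1+|\psi''|)$. Then $|g|\le M^{-1/2}$ on $I$, and there is an integer $k$ with $|\psi'-k|\le M$ on $I$. The function $F=\chi Bg\,e^{-\ii k\theta}$ satisfies
\[
\|F\|_2\le M^{-1/2},\qquad\|F'\|_2\le CM^{-1/2}(M+\delta^{-2}).
\]
By \eqref{eq:carlson}, $\none{\chi Bg}=\none F\le C/\delta$. Summing over $\chi$ we get $\none{Bg}\le C\delta^{-2}$.

It remains to estimate $V$. Put $L=\log\frac{2n}{1-r}$. Let $\tau$ be the partial sum of order $D=\lceil C_1L/(1-r)\rceil$ of the Fourier series of $\psi''$. By \eqref{eq:psi} and the bound $|s_k|\le nr^k$, we have $\|\tau\|_\infty\le2n(1-r)^{-2}$. Moreover, if the absolute constant $C_1$ is large, both $|\psi''-\tau|$ and $|\psi'''-\tau'|$ are at most
\[
2n\sum_{k>D}k^2r^k\le Cn(1-r)^{-3}e^{-(1-r)D/2}\le\tfrac12 .
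\]
As $|\tau|$ has at most $4D$ arcs of monotonicity,
\[
V\le2\int_0^{2\pi}\frac{|\tau'|+1}{1+|\tau|}\,d\theta\le8D\log(1+\|\tau\|_\infty)+4\pi\le\frac{CL^2}{1-r}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:real}}

The next lemma is also used in Section~\ref{sec:limit}.

\begin{lem}\label{lem:damp}
Let $Q$ be a polynomial of degree at most $d$. Let $F\in C^2[0,2\pi]$ be real, with $|F''(\theta)|\ge t|Q(e^{\ii\theta})|$ for some $t>0$. If $a\in C^1[0,2\pi]$ vanishes wherever $|Q|>\eps$, then
\[
\Bigl|\int_0^{2\pi}e^{\ii F}\,\overline Q\,a\,d\theta\Bigr|\le C_d\sqrt{\eps/t}\,\bigl(\|a\|_\infty+\|a'\|_1\bigr).
\]
\end{lem}

\begin{proof}
The functions $|Q|^2$, $\Re Q$ and $\Im Q$ are trigonometric polynomials of degree at most $d$. So the set $\{s/2<|Q|\le s\}$ consists of at most $C_d$ intervals, and on each of them the variation of $Q$ is at most $C_ds$. By Lemma~\ref{lem:vdc}, this set contributes at most $C_d\sqrt{s/t}\,(\|a\|_\infty+\|a'\|_1)$. Sum over $s=2^{-j}\eps$, $j\ge0$.
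\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $S_1=\sum_j\lambda_j(1-\lambda_j^2)$, $S_2=\sum_j\lambda_j^2(1-\lambda_j^2)$ and $A=|S_1|+S_2$. By \eqref{eq:psi},
\[
\psi''(\theta)=-2\sin\theta\cdot h(\cos\theta),\qquad h(y)=\sum_j\frac{\lambda_j(1-\lambda_j^2)}{(1+\lambda_j^2-2\lambda_jy)^2}.
\]
Since $1-y^2\le1+\lambda_j^2-2\lambda_jy\le4$ for $|y|\le1$, differentiation gives
\[
S_2/16\le h'(y)\le4S_2(1-y^2)^{-3}.
\]
Also $|h(0)-S_1|\le2S_2$. Therefore, with an absolute constant $C_0\geq1$,
\begin{equation}\label{eq:h}
|h(y)-S_1|\le C_0S_2(1-y^2)^{-2}.
\end{equation}

\emph{Upper bound.} By \eqref{eq:h}, $|\psi''(\theta)|\le CA|\sin\theta|^{-3}$. As $\psi'$ is even, it follows that $|\psi'(\theta)-\psi'(\pi/2)|\le CA\sin^{-2}\theta$ on the whole circle. Let $g=(1-z^2)^2$, and let $k$ be an integer nearest to $\psi'(\pi/2)$. The function $Bg\,e^{-\ii k\theta}$ is bounded by $4$, and its derivative by $C(1+A)$. So $\Lambda\le C\sqrt{1+A}$ by \eqref{eq:carlson}.

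\emph{Lower bound.} Let $y_0$ be the point of $[-1,1]$ at which $|h|$ is smallest. The lower bound for $h'$ gives $|h(y)|\ge S_2|y-y_0|/16$. Fix $y\in(-1,1)$. If $|S_1|\ge2C_0S_2(1-y^2)^{-2}$, then $|h(y)|\ge|S_1|/2\ge cA$ by \eqref{eq:h}. Otherwise $S_2\ge cA(1-y^2)^2$. In both cases
\[
|h(y)|\ge cA(1-y^2)^2|y-y_0|.
\]
Thus $|\psi''|\ge cA|Q|$, where $Q=(1-z^2)^5(1-2y_0z+z^2)$. Lemma~\ref{lem:damp} with $a=1$ and $\eps=2^7$ gives $\ninf{B\overline Q}\le C/\sqrt A$. Hence $\Lambda\ge c\sqrt A$ by \eqref{eq:dual}. Since also $\Lambda\ge1$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Write $t=t_n$, $\Lambda=\Lambda(\sigma_n)$ and $u=z^{-d_n}B_{\sigma_n}=e^{\ii t\varphi_n}$, so that $\varphi_n'=p_n$. In the definition of $\Lambda$ we may replace $B_{\sigma_n}$ by $u$. Note that $p_n\to p$ in $C^\infty$. The letter $K$ denotes a finite union of closed intervals in $X$. All objects involving $J$ are defined separately on each component of $X$. A quantity is \emph{negligible} if it is $\cO(t^{-M})$ for every $M$.

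Besides \eqref{eq:norm} we use the norm
\[
\|b\|_x^*=\inf\Bigl\|\sum_jb_j\omega_j+\sum_{\alpha\in\cA^+(x)}c_\alpha\omega^\alpha\Bigr\|_{L^\infty(\T^J)} .
\]
Rotating the variables $\omega_j$ shows that both norms depend only on the moduli of the coordinates. Hence they are nondecreasing in these moduli. The sets $\cA^\pm(x)$ are disjoint and contain none of the basis vectors $e_j$, so
\begin{equation}\label{eq:basic}
\|a\|_{\ell^\infty}\le\|a\|_x\le\|a\|_{\ell^2},\quad\|b\|_x^*\le\|b\|_{\ell^1},\quad\Bigl|\sum_ja_j\bar b_j\Bigr|\le\|a\|_x\|b\|_x^* .
\end{equation}
The condition $\alpha\in\cA^\pm(x)$ is open in $x$. Therefore both norms are upper semicontinuous in $x$.

Steps 1 and 2 prepare the tools. Steps 3 and 4 bound $\Lambda$ from above and from below in terms of a weight on the circle, and Step 5 chooses the weights.

\medskip\noindent
\emph{Step 1. The coefficients and their phases.}
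For $x\in K$ and large $n$, the equation $p_n(\theta)=x$ has exactly $J$ solutions $\theta_j^{(n)}(x)$ modulo $2\pi$, and $\theta_j^{(n)}\to\theta_j$ in $C^\infty(K)$. Put
\begin{gather*}
L_j(x)=\varphi_n(\theta_j^{(n)}(x))-x\theta_j^{(n)}(x),\\
E_j(k)=\exp\bigl(\ii tL_j(k/t)+\tfrac{\ii\pi}4\operatorname{sgn}p'(\theta_j)\bigr),
\end{gather*}
and $E=(E_1,\dots,E_J)$. Then $L_j'=-\theta_j^{(n)}$. If $F_n\to F$ in $C^\infty(\T)$, the method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} gives, uniformly for $x=k/t\in K$,
\begin{equation}\label{eq:sp}
\sqrt t\,\widehat{uF_n}(k)=\sum_jF(\theta_j(x))\sqrt{\rho_j(x)}\,E_j(k)+o(1).
\end{equation}

Suppose that $K$ lies in one component of $X$ and that $e^{\ii\alpha\cdot\theta(x)}\not\equiv1$ there. We claim that
\begin{equation}\label{eq:weyl}
\frac1t\sum_{k/t\in K}c(k/t)E(k)^\alpha\to0,\qquad c\in C(K).
\end{equation}
Indeed, $E(k+1)^\alpha=E(k)^\alpha(e^{-\ii\alpha\cdot\theta(k/t)}+o(1))$. So summation by parts proves \eqref{eq:weyl} for $c=c_1\cdot(e^{-\ii\alpha\cdot\theta}-1)$ with $c_1\in C^1(K)$. Such functions are dense in $L^1(K)$, since the second factor has finitely many zeros in $K$. This proves the claim.

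If $p$ is non-resonant, it follows that
\begin{equation}\label{eq:equi}
\frac1t\sum_{k/t\in K}\Psi(k/t,E(k))\to\int_K\int_{\T^J}\Psi(x,\omega)\,d\omega\,dx
\end{equation}
for every continuous $\Psi$ satisfying $\Psi(x,e^{\ii s}\omega)=\Psi(x,\omega)$ for $s\in\R$. The reason is that such a function is a uniform limit of sums of terms $c(x)\omega^\alpha$ with $\sum_j\alpha_j=0$.

\medskip\noindent
\emph{Step 2. Corrections.}
By a \emph{correction of sign $\pm$} we mean a finite family of functions $c_\alpha\in C_c^\infty(X)$ such that $\alpha\in\cA^\pm(x)$ for all $x\in\supp c_\alpha$. It defines the trigonometric polynomial
\[
R(\theta)=t^{-1/2}\sum_k\sum_\alpha c_\alpha(k/t)E(k)^\alpha e^{\ii k\theta}.
\]

\begin{lem}\label{lem:micro}
If the sign is $-$, then $\sum_{l\le0}|\widehat{\bar uR}(l)|$ is negligible. If the sign is $+$, then $\sum_{l\ge0}|\widehat{\bar uR}(l)|$ is negligible.
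\end{lem}

\begin{proof}
Consider the sign $-$. By a partition of unity we may assume that there is a single function $c=c_\alpha$, with small support. Then there are $\delta>0$ and $\chi\in C^\infty(\T)$ such that $\chi=1$ near $\{\alpha\cdot\theta(x):x\in\supp c\}$, and
\begin{equation}\label{eq:gap}
x-p_n(\theta)\ge\delta\qquad\text{for }x\in\supp c,\ \theta\in\supp\chi,\ n\text{ large}.
\end{equation}
By Poisson summation,
\[
R(\theta)=t^{1/2}\sum_{\nu\in\Z}\int c(x)\exp\bigl(\ii t(\alpha\cdot L(x)+x(\theta+2\pi\nu))\bigr)\,dx
\]
up to a unimodular constant. The derivative of the phase in $x$ is $t(\theta+2\pi\nu-\alpha\cdot\theta^{(n)}(x))$. For $\theta\in\supp(1-\chi)$ its modulus is at least a constant times $t(1+|\nu|)$. Repeated integration by parts shows that $R$ and $R'$ are negligible on $\supp(1-\chi)$. By \eqref{eq:carlson}, the Fourier coefficients of $(1-\chi)\bar uR$ have negligible $\ell^1$-norm.

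On the other hand,
\[
|\widehat{\chi\bar uR}(l)|\le t^{-1/2}\sum_k|c(k/t)|\,\Bigl|\int_0^{2\pi}\chi\,e^{\ii((k-l)\theta-t\varphi_n)}\,d\theta\Bigr|.
\]
For $l\le0$, \eqref{eq:gap} gives $k-l-tp_n\ge\delta t+|l|$ on $\supp\chi$. So each integral is $\cO((t+|l|)^{-M})$ for every $M$, and the first assertion follows. For the sign $+$, replace $x-p_n$ by $p_n-x$ in \eqref{eq:gap} and take $l\ge0$.
\end{proof}

Corrections are produced by the following lemma.

\begin{lem}\label{lem:glue}
Let $a(x)\in\C^J$ and $\beta(x)\in\R$ be continuous on $X$. Suppose that $\beta(x)>\|a(x)\|_x$ on $X$, and that $\beta(x)>\|a(x)\|_{\ell^2}$ outside a compact subset of $X$. Then there is a correction of sign $-$ such that
\[
\Bigl\|\sum_ja_j(x)\omega_j+\sum_\alpha c_\alpha(x)\omega^\alpha\Bigr\|_{L^1(\T^J)}\le\beta(x),\qquad x\in X.
\]
The same holds with $\|\cdot\|_x$, $\ell^2$, $-$, $L^1$ replaced by $\|\cdot\|_x^*$, $\ell^1$, $+$, $L^\infty$.
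\end{lem}

\begin{proof}
At each point of the compact set choose finitely many constants $c_\alpha$ for which the inequality is strict. They remain admissible, and the inequality remains true, in a neighborhood of this point. Outside the compact set take $c_\alpha=0$. Glue finitely many of these choices by a smooth partition of unity and use the convexity of the norm.
\end{proof}

\noindent
\emph{Step 3. The upper bound.}
Let $G>0$ be measurable, with $\log G\in L^1(\T)$. We show that for non-resonant $p$
\begin{equation}\label{eq:U}
\limsup\frac\Lambda{\sqrt t}\le\frac1{\cG(G)}\int_X\bigl\|\bigl(G(\theta_j)\sqrt{\rho_j}\bigr)_j\bigr\|_x\,dx,
\end{equation}
and that \eqref{eq:U} holds for every $p$ if $\|\cdot\|_x$ is replaced by the $\ell^2$-norm.

Note that $\|(\sqrt{\rho_j})_j\|_{\ell^2}=\sqrt\rho$ is integrable on $X$. Replacing $G$ by $\min(G,M)+1/M$ and letting $M\to\infty$, we reduce to the case where $\log G$ is bounded. By dominated convergence we may then assume that $G$ is smooth. Let $g\in W$ be an outer function with modulus $G$, so that $|g(0)|=\cG(G)$. Put $a_j(x)=g(e^{\ii\theta_j})\sqrt{\rho_j}$.

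Let $p$ be non-resonant and let $\eps>0$. The function $\|a(x)\|_x$ is upper semicontinuous, and it is dominated by the continuous integrable function $\|a(x)\|_{\ell^2}$. So there is $\beta$ as in Lemma~\ref{lem:glue} with $\int_X\beta\le\int_X\|a(x)\|_x\,dx+\eps$. Take the resulting polynomial $R$ and put
\[
g_n=g+\sum_{l\ge1}\widehat{\bar uR}(l)z^l .
\]
Then $g_n\in W$ and $g_n(0)=g(0)$. Since $\none u=\cO(\sqrt t)$, Lemma~\ref{lem:micro} shows that the coefficients of $ug_n-(ug+R)$ have negligible $\ell^1$-norm. Hence
\[
\cG(G)\,\Lambda\le\sum_k|\widehat{ug}(k)+\widehat R(k)|+o(1).
\]

Let $X_\eps$ be the $\eps$-neighborhood of the range of $p$. Choose $K$ containing the supports of the $c_\alpha$, with $|X_\eps\setminus K|\le3\eps$. By \eqref{eq:sp} and \eqref{eq:equi}, the terms with $k/t\in K$ contribute at most $\sqrt t\,(\int_X\beta+o(1))$. In the other terms $\widehat R(k)=0$. Those with $k/t\in X_\eps\setminus K$ contribute at most $(3\eps t+\cO(1))^{1/2}\|g\|_2$, by the Cauchy--Schwarz inequality. For $k/t\notin X_\eps$, two integrations by parts give $\widehat{ug}(k)=\cO((t+|k|)^{-2})$. Letting $\eps\to0$ we obtain \eqref{eq:U}.

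For arbitrary $p$ take $R=0$ and $\beta(x)=\|a(x)\|_{\ell^2}>0$. Only the terms with $k/t\in K$ need a different argument. For them we use
\[
\Bigl|\sum_ja_jE_j\Bigr|\le\frac\beta2+\frac1{2\beta}\Bigl|\sum_ja_jE_j\Bigr|^2
\]
and expand the square. The $\theta_j$ are distinct modulo $2\pi$, so \eqref{eq:weyl} applies to $\alpha=e_i-e_j$ for $i\ne j$. These terms therefore again contribute at most $\sqrt t\,(\int_X\beta+o(1))$.

\medskip\noindent
\emph{Step 4. The lower bound.}
Let $\Gamma>0$ be a function on $p^{-1}(X)$ which is continuous almost everywhere, with $\log\Gamma\in L^1(\T)$. Assume that $\Gamma$ is bounded away from $0$ on every set $p^{-1}(K)$, and that
\begin{equation}\label{eq:constraint}
\bigl\|\bigl(\Gamma(\theta_j)\sqrt{\rho_j}\bigr)_j\bigr\|_x^*\le1\qquad\text{for all }x\in X.
\end{equation}
We show that, for every $p$,
\begin{equation}\label{eq:L}
\liminf\frac\Lambda{\sqrt t}\ge\cG(\Gamma).
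\end{equation}

Fix a set $K_0$ of the same kind as $K$, and replace $\Gamma$ outside $p^{-1}(K_0)$ by $\sqrt{2\pi|p'|}/\max J$. Then \eqref{eq:constraint} still holds, and outside $K_0$ it holds even for the $\ell^1$-norm. As $K_0$ exhausts $X$, the new geometric mean tends to the old one. So it suffices to prove \eqref{eq:L} for the modified $\Gamma$.

Let $\xi_1,\dots,\xi_d$ be the real zeros of $p'$ modulo $2\pi$, counted with multiplicity. By Hurwitz's theorem, $p_n'$ has corresponding complex zeros $\xi_i^{(n)}\to\xi_i$. Put
\[
Q(z)=\prod_i(1-ze^{-\ii\xi_i}),\qquad Q_n(z)=\prod_i(1-ze^{-\ii\xi_i^{(n)}}).
\]
By the maximum principle, $p_n'/Q_n$ converges uniformly on the circle to the zero-free function $p'/Q$. Thus $|p_n'|\ge c|Q_n|$ for large $n$.

The function $\log(\Gamma/|Q|)$ is integrable, bounded below and continuous almost everywhere, and $\cG(Q)=1$. Its truncations from above are Riemann integrable. So, given $\eta>0$, it has a smooth minorant $v$ whose mean is at least $\log\cG(\Gamma)-\eta$. Set
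\[
q=Qe^{v+\ii\tilde v},\qquad q_n=Q_ne^{v+\ii\tilde v},\qquad b_j(x)=\overline{q(e^{\ii\theta_j})}\sqrt{\rho_j}.
\]
Then $|q_n(0)|\ge e^{-\eta}\cG(\Gamma)$. Moreover $\|b(x)\|_x^*\le1$ on $X$, and $\|b(x)\|_{\ell^1}\le1$ on $X\setminus K_0$. Lemma~\ref{lem:glue} with $\beta=1+\eta$ provides a correction of sign $+$. We claim that $F=u\bar q_n+R$ satisfies
\begin{equation}\label{eq:flat}
\limsup\sqrt t\,\ninf F\le1+\eta .
\end{equation}

Choose $K\supset K_0$ containing the supports of the $c_\alpha$. For $k/t\in K$ the required bound follows from \eqref{eq:sp}. Now let $k/t\notin K$, so that $\widehat R(k)=0$. Given a small $\eps>0$, take a smooth function $\chi$ with $0\le\chi\le1$ which equals $1$ near the $\xi_i$, is supported in $\{|Q|\le\eps/2\}$, and has variation at most $2d$. By Lemma~\ref{lem:damp},
\[
\sqrt t\,|\widehat{u\chi\bar q_n}(k)|\le C\sqrt\eps
\]
for large $n$, where $C$ does not depend on $\eps$. On the support of $1-\chi$ the derivative $p'$ does not vanish. So stationary phase gives, uniformly in $k$,
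\[
\sqrt t\,\bigl|\bigl(u(1-\chi)\bar q_n\bigr)^{\wedge}(k)\bigr|\le\sum_{\theta:\,p(\theta)=k/t}\frac{(1-\chi(\theta))\,|q(e^{\ii\theta})|}{\sqrt{2\pi|p'(\theta)|}}+o(1),
\]
where terms with $\chi(\theta)=1$ are omitted. The sum is a continuous function of $x=k/t\in\R$. It vanishes outside the range of $p$ and is at most $\|b(x)\|_{\ell^1}\le1$ on $X\setminus K$. Hence it is at most $1$ on $\R\setminus K$. Letting $\eps\to0$ proves \eqref{eq:flat}.

Finally, let $g\in W$ with $g(0)=1$. Then
\[
\langle ug,F\rangle=q_n(0)+\sum_{l\ge0}\widehat g(l)\,\overline{\widehat{\bar uR}(l)},
\]
and $|\widehat g(l)|\le\|g\|_\infty\le\none{ug}$. By Lemma~\ref{lem:micro},
\[
|q_n(0)|\le\none{ug}\bigl(\ninf F+\cO(1/t)\bigr),
\]
where the error term does not depend on $g$. Taking the infimum over $g$, using \eqref{eq:flat} and letting $\eta\to0$, we obtain \eqref{eq:L}.

\medskip\noindent
\emph{Step 5. The choice of the weights.}
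We define functions on $p^{-1}(X)$ by their values at the points $\theta_j(x)$. First take
\[
G(\theta_j)=\sqrt\rho,\qquad\Gamma(\theta_j)=\sqrt{\rho_j}/\rho .
\]
The vector $(G(\theta_j)\sqrt{\rho_j})_j$ has $\ell^2$-norm $\rho$, whose integral is $1$. The vector $(\Gamma(\theta_j)\sqrt{\rho_j})_j$ has $\ell^1$-norm $1$. By \eqref{eq:coarea}, $\cG(G)=e^{-H/2}$ and $\cG(\Gamma)=e^{(H-H_c)/2}$. So Steps 3 and 4 give \eqref{eq:entropy}.

From now on $p$ is non-resonant. Call $x\in X$ \emph{ordinary} if $e^{\ii\alpha\cdot\theta(x)}\ne1$ for all $\alpha\ne0$ with $\sum_j\alpha_j=0$. By analyticity, all but countably many $x$ are ordinary. Let $x$ be ordinary and $\sum_j\alpha_j=1$. If $p(\alpha\cdot\theta(x))=x$, then $\alpha\cdot\theta(x)=\theta_j(x)$ modulo $2\pi$ for some $j$, and hence $\alpha=e_j$. Therefore
\begin{equation}\label{eq:partition}
\Bigl\{\alpha:\sum_j\alpha_j=1\Bigr\}=\cA^-(x)\sqcup\{e_1,\dots,e_J\}\sqcup\cA^+(x).
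\end{equation}

We claim that $\|\cdot\|_x^*$ is the dual norm of $\|\cdot\|_x$ at ordinary points. One inequality is contained in \eqref{eq:basic}. For the other, suppose that $|\sum_ja_j\bar b_j|\le\|a\|_x$ for all $a$. By the Hahn--Banach theorem there is $\Theta$ in the unit ball of $L^\infty(\T^J)$ with $\widehat\Theta(e_j)=b_j$ and $\widehat\Theta=0$ on $\cA^-(x)$. Replace $\Theta(\omega)$ by the mean of $e^{-\ii s}\Theta(e^{\ii s}\omega)$ over $s$. This removes the frequencies with $\sum_j\alpha_j\ne1$. By \eqref{eq:partition}, the Fej\'er means of $\Theta$ now show that $\|b\|_x^*\le1$.

Both norms are upper semicontinuous in $x$ and satisfy \eqref{eq:basic} everywhere. So this duality implies that both are continuous in $x$ at every ordinary point.

For each $x\in X$ let $a(x)$ be a minimizer in the definition of $\gamma(x)$. By \eqref{eq:basic} we have $a_j\le\gamma$ and $1\le\gamma\le\sqrt J$. Together with $\sum_jw_j\log a_j=0$, this gives
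\begin{equation}\label{eq:loga}
\sum_jw_j|\log a_j|\le\log J .
\end{equation}
The set $U=\{a':a_j'>0,\ \prod_j(a'_j)^{w_j}\ge1\}$ is strictly convex, so the minimizer is unique. By uniqueness and \eqref{eq:loga}, the functions $a(x)$ and $\gamma(x)$ are continuous at ordinary points.

The convex set $\{a'\in\R^J:\|a'\|_x<\gamma\}$ is disjoint from $U$. A separating hyperplane passes through $a$, so it is the tangent hyperplane $\sum_jw_ja_j'/a_j=1$ to $U$. Consequently the vector $b$ with
\[
b_j=\gamma w_j/a_j
\]
has norm $1$ in the dual of $\|\cdot\|_x$. In particular $w_j\le b_j\le1$, and $\|b\|_x^*=1$ at ordinary points. Define
\[
G(\theta_j)=\frac{\rho\,a_j}{\gamma\sqrt{\rho_j}},\qquad\Gamma(\theta_j)=\frac{b_j}{\|b\|_x^*\sqrt{\rho_j}} .
\]
The integral in \eqref{eq:U} equals $\int_X\rho=1$, and \eqref{eq:constraint} holds for all $x$. Over ordinary points $\Gamma$ is continuous and $\Gamma=1/G$. Everywhere we have $\Gamma(\theta_j)\sqrt{\rho_j}\ge w_j/J$. Finally, $\log G$ is integrable by \eqref{eq:loga}, and \eqref{eq:coarea} gives
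\begin{align*}
-\log\cG(G)&=\int_X\rho\Bigl(\log\gamma-\log\rho+\frac12\sum_jw_j\log\rho_j\Bigr)dx\\
&=\frac{H-H_c}2+\int_X\rho\log\gamma\,dx .
\end{align*}
The bounds \eqref{eq:U} and \eqref{eq:L} are therefore both equal to the right-hand side of \eqref{eq:exact}. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:degree}}

Zeros at the origin only shift the coefficients of $B^n$, so we may discard them. By \cite[Theorem 1]{BFZ}, recalled in \eqref{eq:BFZ}, we must find the least degree for which the largest multiplicity of a zero of $\psi''$ can equal $N-2$. The count of zeros below is familiar from the all-pass filters with maximally flat delay of Thiran \cite{Thi}, which correspond to odd $N$.

\subsection{The lower bound}
Let $B$ have degree $m$, and let $\xi$ be a zero of $\psi''$ of multiplicity $N-2$. By \eqref{eq:psi},
\[
\bigl(\psi'(\theta)-\psi'(\xi)\bigr)\prod_{j=1}^m|e^{\ii\theta}-\lambda_j|^2
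\]
is a nonzero trigonometric polynomial of degree at most $m$. It has a zero of multiplicity $N-1$. Hence $N-1\le2m$, that is, $m\ge\lfloor N/2\rfloor$.

\subsection{The construction}
Let $m=\lfloor N/2\rfloor$. For small $a\in\C^m$ put $P(z)=1+\sum_{k=1}^ma_kz^k$, and define $B=z^m\overline P/P$ on $\T$. This is a Blaschke product of degree $m$, and $B(0)\ne0$ if $a_m\ne0$. Its argument is $\psi_a=m\theta-2\Im\log P$.

The map $a\mapsto\psi_a''\in C^{2m}(\T)$ is smooth and vanishes at $0$. Its differential at $0$ is $a\mapsto2\Im\sum_kk^2a_ke^{\ii k\theta}$. This is a real linear isomorphism onto the space $\mathcal T$ of real trigonometric polynomials of degree at most $m$ with mean zero. The map
\[
\tau\mapsto\bigl(\tau(0),\tau'(0),\dots,\tau^{(2m-1)}(0)\bigr)
\]
is an isomorphism of $\mathcal T$ onto $\R^{2m}$. Indeed, if $\tau$ is in its kernel, then $\int_0^\theta\tau$ is a trigonometric polynomial of degree at most $m$ with a zero of multiplicity at least $2m+1$, so $\tau=0$.

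Fix $\tau\in\mathcal T$. By the inverse function theorem, for small $\eps>0$ there is $a=a(\eps)$ such that $\psi_a''$ and $\eps\tau$ have the same derivatives of orders $0,\dots,2m-1$ at $0$, and $\psi_a''/\eps\to\tau$ in $C^{2m}(\T)$ as $\eps\to0$. If $\tau$ has degree exactly $m$, then $a_m\ne0$ for small $\eps$.

If $N=2m+1$, take $\tau=\tau_0:=\bigl((1-\cos\theta)^m\bigr)'$. Then $\psi_a''$ has a zero of multiplicity $2m-1=N-2$ at $0$. By the lower bound, no zero has larger multiplicity.

If $N=2m$, so that $m\ge2$, take $\tau=\bigl(\sin\theta\,(1-\cos\theta)^{m-1}\bigr)'$. Then $\psi_a''$ has a zero of multiplicity $2m-2=N-2$ at $0$. By the isomorphism above, an element of $\mathcal T$ with a zero of multiplicity at least $2m-1$ is a multiple of a translate of $\tau_0$. All zeros of $\tau_0$ have odd multiplicity, so $\tau$ is not of this form. Thus $\sum_{i=0}^{2m-2}|\tau^{(i)}|>0$ everywhere, and the same holds for $\psi_a''$ when $\eps$ is small. So no zero of $\psi_a''$ has multiplicity larger than $N-2$. \qed

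\begin{thebibliography}{99}

\bibitem{BFZ} A.~Borichev, K.~Fouchet, R.~Zarouf, \emph{On the Fourier coefficients of powers of a finite Blaschke product}, arXiv:2401.17520.

\bibitem{Gir} D.~M.~Girard, \emph{The asymptotic behavior of norms of powers of absolutely convergent Fourier series}, Pacific J. Math. \textbf{37} (1971), 357--381.

\bibitem{GMP} E.~Gluskin, M.~Meyer, A.~Pajor, \emph{Zeros of analytic functions and norms of inverse matrices}, Israel J. Math. \textbf{87} (1994), 225--242.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HSZ} S.~Houache, O.~Szehr, R.~Zarouf, \emph{Sch\"affer's matrix inequality: the exact asymptotic constant}, arXiv:2608.20217.

\bibitem{Loz} G.~Ya.~Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969), 419--431.

\bibitem{Nik} N.~Nikolski, \emph{Condition numbers of large matrices, and analytic capacities}, St. Petersburg Math. J. \textbf{17} (2006), 641--682.

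\bibitem{Que} H.~Queff\'elec, \emph{Sur un th\'eor\`eme de Gluskin--Meyer--Pajor}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 155--158.

\bibitem{Sch} J.~J.~Sch\"affer, \emph{Norms and determinants of linear mappings}, Math. Z. \textbf{118} (1970), 331--339.

\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SZ} O.~Szehr, R.~Zarouf, \emph{Explicit counterexamples to Sch\"affer's conjecture}, J. Math. Pures Appl. \textbf{146} (2021), 1--30.

\bibitem{Thi} J.-P.~Thiran, \emph{Recursive digital filters with maximally flat group delay}, IEEE Trans. Circuit Theory \textbf{18} (1971), 659--664.

\end{thebibliography}
\end{document}
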